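\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\bar{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{How To Sell in a Sequential Auction Market:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hendricks and Wiseman characterize the optimal mechanism for a seller whose buyers can go on to a competitor's second-price auction with reserve price $r$. We give a short proof of their main theorem, which covers $r=0$, and of its counterpart for $r$ at or above the monopoly reserve price. The proof uses one revenue identity and the fact that each buyer faces a single all-in price. For intermediate $r$, one random misreport replaces their Lagrangian analysis. Their statements for that range turn out to be false in general: one of their two mechanisms is never optimal, and we find the exact condition under which the other is. Their optimality criterion is correct if the seller is confined to deterministic, ex post incentive compatible mechanisms.
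\end{abstract}

\section{Introduction}

A buyer who loses an auction can often try again. A contractor who misses one tender bids in the next, and a collector who is outbid waits for a similar lot from another owner. The first seller in such a market offers both a good and relief from competition in the later sale. Hendricks and Wiseman \cite{HW} ask how she should design her mechanism when buyers have independent private values and a competitor will sell one more unit in a second-price auction with reserve price $r$.

Their main theorem says that when $r=0$, she should sell to the buyer with the second-highest value, and should do so exactly when $\psi(x_{(2)})+x_{(2)}-x_{(3)}\geq0$. Here $\psi$ is the virtual value and $x_{(k)}$ is the $k$-th highest value. They go on to state optimal mechanisms for positive $r$. Their proofs write interim payoffs as sums of integrals over rankings, differentiate those sums twice, and compare the derivatives case by case. When $r$ is below the monopoly reserve price $\psi^{-1}(0)$, they also use two continua of Lagrange multipliers.

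We give a proof that needs none of these calculations. It rests on two observations. First, whatever the seller does, a buyer ends up with an option to buy a unit at some price, and that price does not depend on his true value. Myerson's argument therefore applies to the two sellers together. Second, in the proposed mechanism a buyer's rivals determine a single threshold, which is the total that he pays to the two sellers if he gets a unit. No report offers him better terms. These observations prove the theorems for $r=0$ and for $r\geq\psi^{-1}(0)$ at full strength, against all Bayesian incentive compatible mechanisms, including random and asymmetric ones.

For intermediate reserve prices, we cannot prove the theorems as stated, because they are false. Hendricks and Wiseman propose two mechanisms, which we call $A$ and $B$, and claim that the sign of a number $Z^{r}(r)$ determines which is optimal. We show that $A$ is never optimal, and that $B$ is optimal if and only if a condition stronger than $Z^{r}(r)\geq0$ holds. The positive half of this result comes from a single deviation, in which a buyer pretends to be a randomly drawn type below $r$. We also show that the sign of $Z^{r}(r)$ is the right criterion among deterministic, ex post incentive compatible mechanisms. When the stronger condition fails, we bound the unrestricted optimal revenue but do not find the optimal mechanism.

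The closest work is \cite{HW} itself, and we know of no proof by a different method.\footnote{The published version is \cite{HWTE}, and the working paper \cite{HWWP} also treats positive reserve prices. We have worked from the full text of \cite{HW} only. Theorem numbers, comparisons, and corrections refer to that version.} The mechanisms, the marginal revenue expressions, and the functions $z$ and $Z$ below all come from that paper. It also interprets the transfers through critical valuations and checks one case of ex post incentive compatibility; we build the whole incentive argument on that interpretation. The revenue identity adapts Myerson \cite{Myerson}. The idea of bounding revenue with a misreport redrawn from the truncated prior is due to Bergemann et al.\ \cite{BBM}, in a common value model. Carroll and Segal \cite{CS} also handle non-local incentive constraints, in a model with resale. No result from these papers is assumed in our proofs.

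Section \ref{sec:model} sets out the model. Section \ref{sec:zero} proves the main theorem, and Section \ref{sec:reserve} treats a non-trivial reserve price. Section \ref{sec:end} concludes. The counterexamples and the argument for deterministic mechanisms are in the appendix.

\section{Model\label{sec:model}}

Each of $N\geq3$ risk-neutral buyers wants one unit. Their values $X_{i}$ are independent draws from a distribution $F$ on $[\lo,\hi]$, with $\lo\geq0$. The density $f$ is continuous and is positive in the interior, and $\psi(x)=x-(1-F(x))/f(x)$ is increasing. Let $\rho=\psi^{-1}(0)$ be the lowest type with $\psi\geq0$. We have $\rho<\hi$, because $x(1-F(x))$ has derivative $-\psi f$ and falls to zero at $\hi$. We write $x_{(k)}$ for the $k$-th highest value or report, $y_{(k)}$ for the $k$-th highest value among a given buyer's rivals, and $u^{+}$ for $\max\{u,0\}$. Capital letters denote the corresponding random variables.

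The seller has one unit, which she values at zero. Her mechanism maps reports to transfers $t_{i}$ and to a lottery over who, if anyone, receives the unit. The remaining buyers then bid their values for an identical unit in a second-price auction with reserve price $r\geq0$.

Define buyer $i$'s \emph{price} $\pi_{i}$ to be zero if he receives the first unit. Otherwise, it is the larger of $r$ and the highest value among his remaining rivals. A buyer of type $x$ gets the payoff
\[
(x-\pi_{i})^{+}-t_{i},
\]
and he is \emph{served} if $\pi_{i}\leq x$. The distributions of $\pi_{i}$ and $t_{i}$ depend on his report but not on his true type.

Let $U_{i}(x)$ be his expected payoff when everyone is truthful, and let $\Pr(\cdot\mid q)$ denote probability when he reports $q$ and his rivals are truthful. Since $(x-\pi)^{+}-(q-\pi)^{+}=\int_{q}^{x}\one\{\pi\leq s\}\,ds$, Bayesian incentive compatibility says that
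\begin{equation}
U_{i}(x)\geq U_{i}(q)+\int_{q}^{x}\Pr(\pi_{i}\leq s\mid q)\,ds\qquad\text{for all }x,q.\label{eq:IC}
\end{equation}
Individual rationality requires $U_{i}(x)\geq E(x-\max\{r,Y_{(1)}\})^{+}$, his payoff if the first unit is withheld. A mechanism is \emph{feasible} if it satisfies both conditions, and \emph{optimal} if it maximizes expected revenue $R$ among feasible mechanisms. The \emph{ex post} versions of the two conditions must hold for each profile of rivals' values, in expectation over any lottery that the seller runs.

\section{The Optimal Mechanism when $r=0$\label{sec:zero}}

We start with a revenue identity that is valid for every $r$. Let $W$ be the sum of the virtual values of the buyers who are served, minus the price paid in the second auction. Let $W_{0}$ be the value that $W$ would take if the first unit were withheld, and call $m=W-W_{0}$ the seller's \emph{marginal revenue}. Ties have probability zero, so we ignore them when computing revenue.

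\begin{lemma}\label{lem:rev}
Every feasible mechanism has $R=E[m]-\sum_{i}U_{i}(\lo)\leq E[m]$.
\end{lemma}

\noindent\emph{Proof.} Let $Q_{i}(q)=\Pr(\pi_{i}\leq q\mid q)$. The integral in Expression \ref{eq:IC} is at least $(x-q)Q_{i}(q)$. So $U_{i}$ is convex with subgradient $Q_{i}$, and
\begin{equation}
U_{i}(x)=U_{i}(\lo)+\int_{\lo}^{x}Q_{i}(s)\,ds.\label{eq:env}
\end{equation}
Taking expectations gives $EU_{i}(X_{i})=U_{i}(\lo)+E[(X_{i}-\psi(X_{i}))Q_{i}(X_{i})]$. Hence
\[
E[t_{i}]=E\big[(\psi(X_{i})-\pi_{i})\one\{\pi_{i}\leq X_{i}\}\big]-U_{i}(\lo),
\]
and summing over buyers gives $R=E[W]-\sum_{i}U_{i}(\lo)$. Applied to the mechanism that never sells or charges, this formula gives $E[W_{0}]=0$. Individual rationality gives $U_{i}(\lo)\geq0$. \hfill$\square$

\medskip
Now let $r=0$ or, more generally, $r\leq\lo$. Selling to either of the top two buyers adds the second-highest buyer to those served, and it lowers the price in the second auction from $x_{(2)}$ to $x_{(3)}$. Thus $m=\psi(x_{(2)})+x_{(2)}-x_{(3)}$. Selling to the buyer of rank $k\geq3$ leaves the second auction unchanged, so $m=\psi(x_{(k)})$, which is no larger. Withholding gives $m=0$. By Lemma \ref{lem:rev}, every feasible mechanism satisfies
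\begin{equation}
R\leq E\big(\psi(X_{(2)})+X_{(2)}-X_{(3)}\big)^{+}.\label{eq:bound0}
\end{equation}
To attain this bound we use two definitions.

\begin{definition}
For $x\in[\lo,\hi]$, let $a(x)=\min\{s\geq x:s+\psi(s)\geq x\}$.
\end{definition}

Thus $\psi(x_{(2)})+x_{(2)}-x_{(3)}\geq0$ exactly when $x_{(2)}\geq a(x_{(3)})$. For $x\geq\rho$ we have $a(x)=x$. For $x<\rho$ we have $x<a(x)<\rho$ and $a(x)+\psi(a(x))=x$.

\begin{definition}
A mechanism \emph{has thresholds} if, for each buyer and each profile of his rivals' values, there is a number $\theta$ between $\lo$ and $\max\{r,y_{(1)}\}$ such that every type $x$ gets $(x-\theta)^{+}$ from the truth and at most that from any other report.
\end{definition}

Such a mechanism is ex post incentive compatible and ex post individually rational, and it gives the lowest type zero. Its revenue is therefore exactly $E[m]$.

\begin{theorem}[Theorem 2 of \cite{HW}]\label{thm:zero}
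If $r\leq\lo$, then the following mechanism is optimal, with ties broken in any way.
\begin{enumerate}
\item \textbf{Allocation rule:} The second-highest buyer receives the unit if $\psi(x_{(2)})+x_{(2)}-x_{(3)}\geq0$. Otherwise the unit is withheld.
\item \textbf{Transfers:} When the unit is sold, the second-highest buyer pays $a(x_{(3)})$ and the highest pays $a(x_{(3)})-x_{(3)}$. (These amounts are $x_{(3)}$ and $0$ if $\psi(x_{(3)})\geq0$.) There are no other payments.
\item \textbf{Revenue:} Expected revenue is $E\big(\psi(X_{(2)})+X_{(2)}-X_{(3)}\big)^{+}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} The allocation rule makes $E[m]$ equal to the bound in Expression \ref{eq:bound0}. It is therefore enough to show that the mechanism has thresholds
\[
\theta=\min\{y_{(1)},a(y_{(2)})\}.
\]
Call a buyer's report $q$ \emph{active} if it ranks first or second and the unit is sold. Then the third-highest report is $y_{(2)}$, and $\min\{q,y_{(1)}\}\geq a(y_{(2)})=\theta$. The buyer either receives the first unit for $\theta$, or pays $\theta-y_{(2)}$ and faces the price $y_{(2)}\leq\theta$. Either way he gets at most $(x-\theta)^{+}$, with equality if $x\geq\theta$. An inactive report costs nothing and leaves his strongest rival in the second auction, so it yields $(x-y_{(1)})^{+}\leq(x-\theta)^{+}$.

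If the truth is active, then $x\geq\theta$. If it is inactive, then $\min\{x,y_{(1)}\}\leq a(y_{(2)})$, so either $\theta=y_{(1)}$ or $x\leq\theta$. In every case the truth yields $(x-\theta)^{+}$. \hfill$\square$

\medskip
With reports read as bids, this mechanism is the modified third-price auction of \cite{HW}. So the proof also shows that truthful bidding is an ex post equilibrium of that auction and yields the optimal revenue, which is their Theorem 8.

\section{The Optimal Mechanism when $r>\lo$\label{sec:reserve}}

With a reserve price in the second auction, selling to the buyer of rank $k$ gives
\begin{equation}
m=\begin{cases}
\psi(x_{(2)})+x_{(2)}-\max\{r,x_{(3)}\} & \text{if }k\leq2\text{ and }x_{(2)}\geq r,\\
r & \text{if }k=1\text{ and }x_{(1)}\geq r>x_{(2)},\\
\psi(x_{(k)}) & \text{otherwise.}
\end{cases}\label{eq:m}
\end{equation}
The first line is derived as before. In the second, the same buyer is served with or without the sale, and the competitor loses $r$. In the third, the recipient is added to those served and the second auction is unaffected.

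\subsection{If $r\in[\psi^{-1}(0),\hi)$}

Here we can again maximize $m$ profile by profile. If $x_{(2)}\geq r$, then the first line of Expression \ref{eq:m} is nonnegative and is the largest. If $x_{(1)}\geq r>x_{(2)}$, then the second line is the largest, since $\psi(x)\leq x$. If $x_{(1)}<r$, then the maximum is $\psi(x_{(1)})^{+}$.

\begin{theorem}[Theorem 4 of \cite{HW}]\label{thm:high}
If $r\in[\rho,\hi)$, then the following mechanism is optimal.
\begin{enumerate}
\item \textbf{Allocation rule:} The unit is sold if and only if $x_{(1)}\geq\rho$. It goes to the highest buyer if $x_{(2)}<r$, and to either of the top two if $x_{(2)}\geq r$.
\item \textbf{Transfers:} Only the recipient pays. He pays $\max\{\rho,x_{(2)}\}$ if $x_{(2)}<r$, and $\max\{r,x_{(3)}\}$ otherwise.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} The rule maximizes $m$, so we need only find thresholds. Take $\theta=\max\{\rho,y_{(1)}\}$ if $y_{(1)}<r$, and $\theta=\max\{r,y_{(2)}\}$ otherwise. Whatever he reports, a buyer either receives the first unit for $\theta$, or pays nothing and faces a price of at least $\theta$. A truthful buyer with $x<\theta$ does not receive the first unit. One with $x>\theta$ either receives it, or sees it go to his strongest rival and then faces the price $\theta$. At $x=\theta$ the payoff is zero in all cases. \hfill$\square$

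\subsection{If $r\in(\lo,\psi^{-1}(0))$}

Hendricks and Wiseman propose two mechanisms for this range.

\begin{definition}
\emph{Mechanism $A$} is the mechanism of Theorem \ref{thm:zero} with $\max\{r,x_{(3)}\}$ in place of $x_{(3)}$. \emph{Mechanism $B$} agrees with $A$ unless $x_{(3)}<r\leq x_{(1)}$. In that case it sells to the lowest-ranked buyer whose report is at least $r$, charges him $r$, and charges nobody else.\footnote{When $x_{(2)}\geq r>x_{(3)}$, Theorem 7 of \cite{HW} also allows a sale to the highest buyer. That variant is not incentive compatible. A type $x\in(r,a(r))$ never loses by reporting below $r$, and he gains $x-y_{(2)}$ when exactly two rivals are above $r$ and $y_{(2)}<x<y_{(1)}$.}
\end{definition}

Both mechanisms have thresholds. For $A$, add three dummy buyers who bid $r$ in both periods. They act as the reserve price in the second auction, and because $a(r)>r$ they never pay the seller or receive her unit. The threshold argument for Theorem \ref{thm:zero} then applies unchanged.

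For $B$, suppose first that $y_{(2)}\geq r$. A report among the top two gives the same outcome as in $A$. Any other report costs nothing and leaves the strongest rival in the second auction, also as in $A$. So the threshold is the same. If $y_{(2)}<r$, then the buyer either receives the first unit for $r$, or pays nothing and faces a price of at least $r$. A truthful buyer with $x\geq r$ obtains a unit for exactly $r$, and one with $x<r$ gets nothing. So $\theta=r$.

Mechanism $A$ therefore earns $R^{A}=E[m^{A}]$, where
\[
m^{A}=\big(\psi(x_{(2)})+x_{(2)}-\max\{r,x_{(3)}\}\big)^{+}.
\]
To compare other mechanisms with $A$, we introduce some notation.

\begin{definition}
Let $c(s)=\big(-\psi(s)-(s-r)^{+}\big)^{+}$, $h=cf$, and $K=NF(r)^{N-2}$. For $y\geq r$, let
\[
z(y)=-rF(r)+(N-1)\int_{r}^{y}h(s)\,ds,\qquad\text{and let}\qquad Z=-\int_{r}^{\hi}z\,dF.
\]
\end{definition}

The function $c$ is positive below $a(r)$ and zero from $a(r)$ on. So $z$ is nondecreasing, and it is constant from $a(r)$ on. In \cite{HW}, $z$ and $Z$ are called $z^{r}$ and $Z^{r}(r)$.

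Mechanism $B$ makes an additional sale when $x_{(3)}<r\leq x_{(1)}$ and $x_{(2)}<a(r)$. Its marginal revenue is $r$ if $x_{(2)}<r$ and $-c(x_{(2)})$ otherwise. Integrating over the profiles whose highest value is $y$ gives $-Kz(y)f(y)$, so
\begin{equation}
R^{B}=R^{A}-K\int_{r}^{\hi}z\,dF=R^{A}+KZ.\label{eq:RB}
\end{equation}
Theorems 6 and 7 of \cite{HW} assert that $A$ is optimal if $Z\leq0$ and that $B$ is optimal if $Z\geq0$. We now bound the revenue of an arbitrary feasible mechanism in three steps.

\medskip\noindent\emph{Step 1: a pointwise bound.} Let $L$ be the event that exactly one buyer has a value of at least $r$ and he receives the first unit. Call a buyer \emph{marginal} if he is served but would not have been had the first unit been withheld. There is no marginal buyer on $L$ or when the unit is withheld, and there is exactly one otherwise. Let his value be $s$. By Expression \ref{eq:m}, if $s<a(r)$, then $m\leq-c(s)$. If $s\geq a(r)$, then $x_{(2)}\geq s>r$ and $m\leq m^{A}$. Hence
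\begin{equation}
m\leq m^{A}+r\one_{L}-\sum_{i}c(x_{i})\one\{i\text{ is marginal}\}.\label{eq:point}
\end{equation}
Let $D_{i}(s)$ be the probability that buyer $i$ is marginal given $X_{i}=s$, and let $D=\sum_{i}D_{i}$. Lemma \ref{lem:rev} gives
\begin{equation}
R\leq R^{A}+r\Pr(L)-\int_{\lo}^{\hi}h(s)D(s)\,ds.\label{eq:step1}
\end{equation}

\noindent\emph{Step 2: a random misreport.} Let $Q^{0}(s)=\Pr(\max\{r,Y_{(1)}\}\leq s)$, so that $Q_{i}=Q^{0}+D_{i}$. Suppose that buyer $i$ reports $q<r$. His price never exceeds $\max\{r,Y_{(1)}\}$, and it falls to $r$ when the reports produce the event $L$. So for $s\geq r$,
\[
\Pr(\pi_{i}\leq s\mid q)\geq Q^{0}(s)+\Pr(L,\,X_{(1)}>s\mid X_{i}=q).
\]
Substitute this inequality and $U_{i}(q)\geq U_{i}(\lo)$ into Expression \ref{eq:IC}, drop the part of the integral below $r$, and use Expression \ref{eq:env} on the left. The terms in $Q^{0}$ cancel, leaving
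\[
\int_{\lo}^{x}D_{i}(s)\,ds\geq\int_{r}^{x}\Pr(L,\,X_{(1)}>s\mid X_{i}=q)\,ds\qquad\text{for }x\geq r.
\]
Average over $q$ drawn from $F$ conditional on $q<r$, and sum over $i$. Exactly $N-1$ buyers are below $r$ on $L$, so
\begin{equation}
\int_{\lo}^{x}D(s)\,ds\geq\frac{N-1}{F(r)}\int_{\lo}^{x}\one\{s\geq r\}\Pr(L,\,X_{(1)}>s)\,ds.\label{eq:step2}
\end{equation}
This inequality also holds for $x<r$, where its right side is zero.

\medskip\noindent\emph{Step 3: integration.} The function $h$ is nonincreasing.\footnote{This is a variant of the familiar fact that, for a regular distribution, posted-price revenue is concave below the monopoly price.} To see why, note that up to $a(r)$,
\[
h(s)=c(s)f(s)=1-F(s)-\big[s+(s-r)^{+}\big]f(s).
\]
Take $s<s'\leq a(r)$. If $f(s')\leq f(s)$, then the first formula shows that $h(s')\leq h(s)$. If $f(s')\geq f(s)$, then the second does. Since $h$ is continuous and vanishes from $a(r)$ on, we may integrate Expression \ref{eq:step2} against the positive measure $-dh(x)$. Fubini's theorem gives
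\[
\int_{\lo}^{\hi}hD\,ds\geq\frac{N-1}{F(r)}\,E\Big[\one_{L}\int_{r}^{X_{(1)}}h(s)\,ds\Big].
\]
Expression \ref{eq:step1} now becomes $R\leq R^{A}-E[\one_{L}\,z(X_{(1)})]/F(r)$. The event $L$ is contained in $\{X_{(2)}<r\leq X_{(1)}\}$, on which $X_{(1)}$ has density $NF(r)^{N-1}f$. Therefore
\begin{equation}
R\leq R^{A}+K\int_{r}^{\hi}(-z)^{+}\,dF.\label{eq:bound}
\end{equation}

If $z(a(r))\leq0$, then $z\leq0$ everywhere, and by Expression \ref{eq:RB} mechanism $B$ attains this bound. That proves the first part of the next theorem and the ``if'' direction of the second. The remaining claims are proved in the appendix.

\begin{theorem}\label{thm:mid}
Let $r\in(\lo,\rho)$.
\begin{enumerate}
\item Every feasible mechanism satisfies Expression \ref{eq:bound}.
\item Mechanism $B$ is optimal if and only if $z(a(r))\leq0$, that is,
\[
(N-1)\int_{r}^{a(r)}[r-s-\psi(s)]f(s)\,ds\leq rF(r).
\]
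\item Mechanism $A$ is not optimal, even among mechanisms that are ex post incentive compatible and ex post individually rational.
\end{enumerate}
\end{theorem}

So Theorem 6 of \cite{HW} fails whenever its hypothesis holds, and Theorem 7 fails when $Z\geq0$ but $z(a(r))>0$.

The intuition for the failure of $A$ is as follows. The seller would like to sell to a lone buyer above $r$, but doing so tempts his rivals to underreport. That temptation is slight when his value is close to $r$, and she can offset it by occasionally offering the unit at a price below $r$. The Lagrangian in \cite{HW} misses this possibility. It treats the constraint that type $r$ not report $q$, which is an integral over $[q,r]$, as if it restricted the integrand at the single point $r$.

The counterexamples use lotteries. If we exclude lotteries and require ex post incentive compatibility, then the criterion of \cite{HW} is correct.

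\begin{theorem}\label{thm:det}
Let $r\in(\lo,\rho)$, and break ties by the buyers' indices. Among feasible mechanisms that are deterministic and ex post incentive compatible, $A$ maximizes revenue if $Z\leq0$, and $B$ maximizes revenue if $Z\geq0$.
\end{theorem}

\subsection{Example: Three bidders, uniform valuations}

Let $N=3$ and $F=U[0,1]$. Then $\rho=1/2$, $a(r)=(1+r)/3$, and $z(a(r))=(1-2r)^{2}/3-r^{2}$. Among reserve prices in $(0,1/2)$, mechanism $B$ is optimal exactly when $r\geq2-\sqrt{3}\approx0.268$. Just below that value, $Z$ is still positive by continuity, but $B$ is no longer optimal.

At $r=1/4$ we have $z(y)=\frac{1}{48}-3(\frac{5}{12}-y)^{2}$ for $y\leq\frac{5}{12}$, and $Z=\frac{1}{216}-\frac{1}{64}<0$. Mechanism $A$ is not optimal, but Expression \ref{eq:bound} shows that no feasible mechanism beats it by more than $1/576$.

\section{Concluding Remarks\label{sec:end}}

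Treating the two sales as a single purchase reduces the main theorem of Hendricks and Wiseman to a pointwise comparison and a threshold price. The same argument covers high reserve prices, and one additional deviation covers intermediate reserve prices with $z(a(r))\leq0$. The case $z(a(r))>0$ remains open. There, the optimal revenue is strictly above $\max\{R^{A},R^{B}\}$ and is at most the bound in Expression \ref{eq:bound}.

\section{Appendix: Proving Theorems \ref{thm:mid} and \ref{thm:det}}

\subsection{Improving on mechanism $A$}

Fix $p\in(\lo,r)$ and $\eta\in(0,1)$. Let $\delta=\eta(r-p)/N$, and let $\alpha(y)=\min\{1,\delta/(y-r)\}$ for $y>r$. The seller collects reports and then randomizes between two branches.
\begin{itemize}
\item With probability $\eta$, she picks a buyer uniformly at random and sells to him at price $p$ if his report is at least $p$. Otherwise she withholds the unit.
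\item With probability $1-\eta$, she runs $A$, with one exception. If one report is $y>r$ and all others are below $p$, where $A$ would withhold, she sells to the highest buyer at price $r$ with probability $\alpha(y)$.
\end{itemize}
Without the exception, each branch is ex post incentive compatible and ex post individually rational. The exception can affect a buyer of type $x$ in two ways.

First, he may be the recipient. Then he gets $x-r$ in place of $(x-r)^{+}$. This is never a gain, and it is no change if he is truthful.

Second, he may report below $p$ when $y_{(1)}>r$ and $y_{(2)}<p$. Then the exception may lower his price from $y_{(1)}$ to $r$. This has no effect if $x\leq r$, and in particular none if he is truthful. If $x>r$, he gains at most $\alpha(y_{(1)})(y_{(1)}-r)\leq\delta$. But in the first branch the same report costs him
\[
\frac{\eta}{N}\big[x-p-(x-y_{(1)})^{+}\big]=\frac{\eta}{N}\big[\min\{x,y_{(1)}\}-p\big]\geq\delta.
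\]
So the mechanism is ex post incentive compatible and ex post individually rational.

Its revenue is at least
\[
(1-\eta)\Big[R^{A}+rNF(p)^{N-1}\int_{r}^{\hi}\alpha\,dF\Big].
\]
Because $f$ is continuous and $f(r)>0$, monotone convergence gives
\[
\frac{1}{\eta}\int_{r}^{\hi}\alpha\,dF=\int_{r}^{\hi}\min\Big\{\frac{1}{\eta},\frac{r-p}{N(y-r)}\Big\}f(y)\,dy\longrightarrow\infty\qquad\text{as }\eta\to0.
\]
Revenue therefore exceeds $R^{A}$ for small $\eta$. This proves part 3 of Theorem \ref{thm:mid}.

\subsection{Improving on mechanism $B$ when $z(a(r))>0$}

Define a mechanism $C$ that runs $A$ if the highest report exceeds $\rho$ and runs $B$ otherwise. In addition, a buyer who reports above $\rho$ when $y_{(2)}<r\leq y_{(1)}\leq\rho$ receives a rebate of $\min\{y_{(1)},a(r)\}-r$.

Consider a buyer of type $x$ in $C$. If $y_{(1)}>\rho$, then he faces $A$ whatever he reports. If $y_{(1)}\leq\rho$, then a report of at most $\rho$ gives him the outcome of $B$. A report above $\rho$ gives him
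\begin{itemize}
\item the same payoff as in $B$, if $y_{(2)}\geq r$;
\item $(x-r)^{+}$, if $y_{(1)}<r$ or if $y_{(2)}<r$ and $y_{(1)}\geq a(r)$;
\item $\max\{x,y_{(1)}\}-r$, if $y_{(2)}<r\leq y_{(1)}<a(r)$.
\end{itemize}
Recall that his threshold in $B$ is $r$ in the last two cases, and that $a(r)<\rho$. It follows that a truthful buyer always gets his truthful payoff from $A$ or from $B$. Moreover, a lie can be profitable only if $x<a(r)$ and the report exceeds $\rho$, and it gains at most $a(r)-r$.

In $B$, such a lie is never profitable. When $r<y_{(2)}<\rho<y_{(1)}$, it is an active report and yields at most $\max\{a(r),y_{(2)}\}-a(y_{(2)})<0$, whereas the truth yields at least zero. Its expected cost in $B$ is therefore at least
\[
\ell=E\Big[\big(a(Y_{(2)})-\max\{a(r),Y_{(2)}\}\big)\one\{r<Y_{(2)}<\rho<Y_{(1)}\}\Big]>0.
\]
Choose $\eta\in(0,1)$ with $\eta(a(r)-r)\leq(1-\eta)\ell$. The mechanism that runs $C$ with probability $\eta$ and $B$ otherwise is then feasible, and it gives the lowest type zero. Relative to $B$, mechanism $C$ drops the additional sales counted in Expression \ref{eq:RB} whenever $x_{(1)}>\rho$. By Lemma \ref{lem:rev}, the mixture earns
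\[
R^{B}+\eta K\int_{\rho}^{\hi}z\,dF=R^{B}+\eta K\,(1-F(\rho))\,z(a(r))>R^{B}.
\]
This completes the proof of Theorem \ref{thm:mid}.

\subsection{Deterministic mechanisms}

Mechanisms $A$ and $B$ belong to the class in Theorem \ref{thm:det}. By Expression \ref{eq:RB}, it suffices to show that every mechanism in the class has $R\leq R^{A}+KZ^{+}$.

Fix an ordered pair of buyers $(i,j)$, and fix values below $r$ for all other buyers. Say that the pair \emph{wins at} $(s,y)$ if one of the two receives the first unit when $i$ reports $s$ and $j$ reports $y$. We claim that
\begin{equation}
\text{if }y>r,\ s<y,\text{ and the pair wins at }(s,y),\text{ then it wins at }(s',y)\text{ for all }s'>\max\{s,r\}.\label{eq:mono}
\end{equation}
Write $\pi(s)$ for $i$'s price when he reports $s$. It is at most $r$ if the pair wins, and it is $y$ otherwise. Adding the two ex post versions of Expression \ref{eq:IC} between $s$ and $s'$ gives
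\[
\int_{s}^{s'}\big[\one\{\pi(s')\leq u\}-\one\{\pi(s)\leq u\}\big]\,du\geq0.
\]
If the pair did not win at $(s',y)$, the integrand would be nonpositive everywhere and would equal $-1$ between $\max\{s,r\}$ and $\min\{s',y\}$. That proves the claim. It also holds with the roles of $i$ and $j$ reversed.

Let $S$ be the set of $y>r$ at which $j$ receives the unit for a positive-measure set of reports $s<r$, and let $\sigma=\Pr(X_{j}\in S)$. Define
\[
\Gamma=rF(r)\sigma-(N-1)\int_{r}^{\hi}\int_{r}^{y}h(s)\one\{\text{the pair wins at }(s,y)\}\,ds\,dF(y).
\]
When the pair wins at $(s,y)$ with $r<s<y$, buyer $i$ is marginal. Also, each profile in $L$ arises from $N-1$ ordered pairs in which $j$ is the recipient. So Lemma \ref{lem:rev} and Expression \ref{eq:point} give
\[
R\leq R^{A}+\frac{1}{N-1}\sum_{(i,j)}\int_{[\lo,r)^{N-2}}\Gamma\,dF^{N-2},
\]
where the integral is over the other buyers' values. There are $N(N-1)$ ordered pairs, so it remains to show that $\Gamma\leq Z^{+}$.

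If $S$ is empty, then $\Gamma\leq0$. Otherwise let $b=\inf S$. By Expression \ref{eq:mono}, the pair wins at $(s,y)$ whenever $y\in S$ and $s>r$. It also wins whenever $b<s<y$. To see this, pick $y^{*}\in S$ below $s$, note that the pair wins at $(s,y^{*})$, and apply Expression \ref{eq:mono} to buyer $j$. Hence
\[
\Gamma\leq-\sigma z(b)-\int_{b}^{\hi}[z(y)-z(b)]\,dF(y).
\]
If $z(b)\geq0$, then the right side is nonpositive. If $z(b)<0$, then $\sigma\leq1-F(b)$ and $z<0$ on $[r,b]$, so $\Gamma\leq-\int_{b}^{\hi}z\,dF\leq Z$. This proves Theorem \ref{thm:det}.

\begin{thebibliography}{9}
\bibitem{BBM}Bergemann, D., B. Brooks, and S. Morris (2020). ``Countering the Winner's Curse: Optimal Auction Design in a Common Value Model,'' \emph{Theoretical Economics}, 15: 1399--1434.

\bibitem{CS}Carroll, G. and I. Segal (2019). ``Robustly Optimal Auctions with Unknown Resale Opportunities,'' \emph{Review of Economic Studies}, 86: 1527--1555.

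\bibitem{HW}Hendricks, K. and T. Wiseman (2021). ``How To Sell (or Procure) in a Sequential Auction Market,'' arXiv:2110.13121.

\bibitem{HWWP}Hendricks, K. and T. Wiseman (2021). ``Competing Mechanisms in Sequential Sales,'' working paper, November.

\bibitem{HWTE}Hendricks, K. and T. Wiseman (2022). ``How to Sell in a Sequential Auction Market,'' \emph{Theoretical Economics}, 17: 1451--1471.

\bibitem{Myerson}Myerson, R. (1981). ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6: 58--73.
\end{thebibliography}
\end{document}
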